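\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\def\Z{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\P{\mathbf{P}}\def\F{\mathbf{F}}\def\Q{\mathbf{Q}}
\def\O{\mathcal{O}}\def\G{\mathcal{G}}\def\D{\mathcal{D}}\def\K{\mathcal{K}}
\def\CH{\widehat{\mathrm{CH}}}\def\ch{\widehat{\mathrm{ch}}}
\def\bydef{\coloneqq}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\title{Universal Gysin formulas in arithmetic Chow rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We lift the push-forward formulas of Darondeau and Pragacz to arithmetic Chow rings, with integral coefficients, for all flag bundles of types \(A\), \(B\), \(C\), \(D\). The archimedean correction is given by an explicit differential operator, with one term for each root. With rational coefficients, we obtain the formula for every split reductive group. We deduce a determinantal formula for Grassmann bundles and a closed formula for arithmetic Chern numbers of flag varieties.
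\end{abstract}
\maketitle

\section{Introduction}
A smooth projective morphism \(Y\to X\) of arithmetic varieties induces a \textsl{Gysin map} \(\int_Y^X\colon\CH(Y)\to\CH(X)\) between the arithmetic Chow rings of Gillet and Soul\'e~\cite{GS1}. This map refines both the push-forward of cycles and the integration of differential forms along the fibers. It also carries information that neither of them detects, such as heights. That information lies in the image of the map \(a\), which turns a differential form into an arithmetic class with zero underlying cycle.

In ordinary Chow rings, Darondeau and Pragacz~\cite{DP} gave Gysin formulas for the flag bundles of types \(A\), \(B\), \(C\), \(D\). The push-forward of a polynomial \(f\) in the Chern roots of the universal bundles is one coefficient of the product of \(f\) by explicit linear factors and Segre polynomials. We lift their theorem to arithmetic Chow rings and keep its generality:
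\begin{itemize}
\item the flag data, the base and the polynomial \(f\) are arbitrary;
\item the formulas hold in \(\CH(X)\) itself, and not only modulo torsion;
\item they use the same auxiliary variables, and the original bundle enters only through its Segre classes.
\end{itemize}

The shape of the answer is already visible on the bundle \(\P(E)\) of lines in a hermitian bundle \(\bar E\) of rank \(n\). Put \(\hat\xi\bydef\hat c_1(\overline{\O(1)})\), and define the \textsl{arithmetic Segre polynomial} by
\[
\hat s_x(\bar E)=\sum_i\hat s_i(\bar E)x^i\bydef\Big(\sum_i\hat c_i(\bar E)x^i\Big)^{-1}.
\]
Let \(s_x(\bar E)\) be the corresponding polynomial of differential forms. It determines the power sum forms \(p_k\) of \(\bar E^\vee\) through
\[
p_0=n,\qquad \sum_{k\geq1}p_kx^k=x\frac{d}{dx}\log s_x(\bar E).
\]
As in~\cite{DP}, a monomial in square brackets means that we take its coefficient. The classical formula \(\int f(\xi)=[t^{n-1}](f(t)s_{1/t}(E))\) becomes false when hats are put on it. Indeed, for the trivial bundle on \(\operatorname{Spec}\Z\) and \(f=t^n\), one side is the height of projective space and the other is zero. The correct formula is
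\begin{equation}\label{eq:PE}
\int_{\P(E)}^Xf(\hat\xi)=[t^{n-1}]\Big(\big(f+a(\D f)\big)\,\hat s_{1/t}(\bar E)\Big).
\end{equation}
Here \(a\) is applied to each coefficient, and with \(H_k\bydef1+\frac12+\dots+\frac1k\) and \(H_0\bydef0\),
\[
\D t^b\bydef\sum_{0\leq k<b}(H_b-H_k)\,t^{b-1-k}(p_k-t^k).
\]

The operator \(\D\) is made of simple pieces. For a polynomial \(\alpha\) and a constant vector field \(v\), put
\begin{equation}\label{eq:D}
D(\alpha;v)f\bydef\frac1\alpha\int_0^1\big(f(t)-f(t-s\alpha v)\big)\frac{ds}s
=\sum_{k\geq1}\frac{(-\alpha)^{k-1}}{k\cdot k!}\,v^kf.
\end{equation}
For instance, the substitution \(w=t-s(t-z)\) gives
\begin{equation}\label{eq:Dmon}
D(t-z;\partial_t)\,t^b=\sum_{0\leq k<b}(H_b-H_k)\,t^{b-1-k}z^k.
\end{equation}
So \(\D\) is a sum of such operators, one for each Chern root \(t-z\) of the relative tangent bundle. Our main result is that this rule gives the correction for every flag bundle. Theorems~\ref{thm:A}, \ref{thm:C} and~\ref{thm:BD} treat the classical types with integral coefficients. They rest on Theorem~\ref{thm:G}, which treats all split reductive groups, including the exceptional ones, with rational coefficients. Here are two examples, with notation explained in Sections~\ref{se:G} and~\ref{se:A}:
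\begin{itemize}
\item for the Grassmann bundle \(\F(d)(E)\), with \(g=\prod_it_i^{i-1}\),
\[
\int f(\hat\xi)=\Big[\prod_{i=1}^dt_i^{n-1}\Big]\bigg(\big(fg+a(\D(fg))\big)\prod_{i<j}(t_i-t_j)\prod_i\hat s_{1/t_i}(\bar E)\bigg),
\]
where \(\D\) is \(\sum_iD(t_i-z;\partial_i)\) followed by the substitution \(z^k\mapsto p_k-\sum_jt_j^k\);
\item for a bundle with fiber \(G/B\), whose classical Gysin map is the Jacobi symmetrizer \(J_G\),
\[
\int\hat f_T=\widehat{(J_Gf)}_G+a\Big(J_G\sum_{\alpha>0}D(\alpha;\alpha^\vee)f\Big).
\]
\end{itemize}

The formulas of~\cite{DP} have been extended to Schubert bundles in Grassmann bundles~\cite{DP2,Dar} and to complex cobordism~\cite{NN}. In the direction taken here, the closest results are the following:
\begin{itemize}
\item for Chern forms in type \(A\), the formulas hold pointwise, with no correction (Diverio--Fagioli~\cite{DF}, Fagioli~\cite{Fa});
\item for projective bundles, Mourougane~\cite{Mo} computed the push-forwards of the powers of \(\hat\xi\), so that~\eqref{eq:PE} is another form of his result;
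\item for trivial bundles on \(\operatorname{Spec}\Z\), there is an arithmetic Schubert calculus on Grassmannians (Maillot~\cite{Ma}, Tamvakis~\cite{T2}), and Tamvakis~\cite{T1,T3,T4} gave algorithms on invariant forms that compute the arithmetic Chern numbers of classical flag varieties;
\item for the top power of an ample line bundle on \(G/P\) over \(\operatorname{Spec}\Z\), Kaiser and K\"ohler~\cite{KK} derived closed formulas from the Jantzen sum formula.
\end{itemize}
The operator~\eqref{eq:D} is modeled on the height formulas of~\cite{KK}. We know of no earlier arithmetic Gysin formula for general flag bundles, even in type \(A\).

The proof computes only one fiber integral of a Bott--Chern form, on a \(\mathbb P^1\)-bundle. Every polynomial is the sum of an anti-invariant one and of polynomials fixed by simple reflections. The latter are handled in rank one, in the spirit of Demazure's proof of Bott's theorem. For an anti-invariant polynomial the correction vanishes, because the longest element of the Weyl group changes the sign of the Bott--Chern forms.

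Section~\ref{se:appl} contains three applications: an arithmetic version of the formula of J\'ozefiak, Lascoux and Pragacz, a closed formula for arithmetic Chern numbers of \(G/P\), and a pointwise Gysin formula for Bott--Chern forms over any complex manifold.

\section{Arithmetic push-forward formulas for generalized flag bundles}\label{se:G}
\subsection{Arithmetic Chow rings}\label{sse:CH}
By an \textsl{arithmetic variety} we mean a smooth quasi-projective scheme over \(\C\), over a number field, or over the ring of integers of a number field. For regular flat quasi-projective schemes, everything below remains true after tensoring with \(\QQ\). Metrics are invariant under complex conjugation, and forms satisfy the corresponding sign condition. We use the following facts from~\cite{GS1,GS2}.

The graded ring \(\CH(X)\) has ring homomorphisms \(\zeta\), onto the Chow ring, and \(\omega\), to closed forms on \(X(\C)\). The map \(\zeta\) is bijective in degree \(0\), and its kernel is the image of \(a\). The map \(a\) sends real \((p-1,p-1)\)-forms to \(\CH{}^p(X)\), kills exact forms, and satisfies \(a(\eta)x=a(\eta\wedge\omega(x))\) and \(\omega a=dd^c\). The Gysin maps of smooth projective morphisms are functorial, satisfy the projection formula, and commute with \(\zeta\), \(\omega\) and \(a\).

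Hermitian bundles have functorial Chern classes \(\hat c_i\in\CH{}^i(X)\). For a line bundle with a rational section \(\sigma\), one has \(\hat c_1=(\operatorname{div}\sigma,-\log\|\sigma\|^2)\). The character \(\ch\) is additive on orthogonal sums and multiplicative on tensor products. An exact sequence \(0\to V'\to V\to V''\to0\) of hermitian bundles has a Bott--Chern form \(\tilde c\), and
\begin{equation}\label{eq:Whitney}
\hat c(\bar V')\,\hat c(\bar V'')-\hat c(\bar V)=a(\tilde c).
\end{equation}
Let \(Y\to X\) be smooth and projective, and let \(\sigma\) be a section of a hermitian line bundle \(\bar N\) on \(Y\) whose zero scheme \(Z\) is a divisor smooth over \(X\). The definition of the product with \(\hat c_1(\bar N)\) gives
\begin{equation}\label{eq:div}
\int_Z^Xx|_Z=\int_Y^Xx\,\hat c_1(\bar N)+a\Big(\int_Y^X\log\|\sigma\|^2\,\omega(x)\Big).
\end{equation}

Finally, we call \textsl{test varieties} the products \((\mathbb P^N_\Z)^k\). They are cellular, so \(a\) is injective on forms modulo \(\operatorname{im}\partial+\operatorname{im}\bar\partial\) (\textit{cf.}~\cite[\S6]{T1}). Hence a real polynomial of degree \(\leq N\) in the \(k\) Fubini--Study forms is zero as soon as its image under \(a\) vanishes in \(\CH_\QQ\).

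\subsection{Definition of generalized flag bundles}
In the rest of this section, arithmetic Chow rings are tensored with \(\QQ\).

Let \(G\) be a split reductive group over \(\Z\), with split maximal torus \(T\), Weyl group \(W\) and positive roots \(\Phi^+\). Let \(B\) be the Borel subgroup with roots \(-\Phi^+\). Fix a maximal compact subgroup \(K\subset G(\C)\) that is stable under complex conjugation and contains \(N_G(T)(\Z)\) and the maximal compact subgroup of \(T(\C)\). The compact form attached to a Chevalley basis has these properties (\textit{cf.}~\cite[\S2]{KK}). Let \(S\) be the symmetric algebra over \(\QQ\) of the character group of \(T\). We view its elements as polynomials on \(\mathfrak t=\operatorname{Lie}T(\C)\), and those of \(S^W\) as invariant polynomials on \(\mathfrak g=\operatorname{Lie}G(\C)\).

A \textsl{hermitian \(G\)-torsor} on \(X\) is a \(G\)-torsor \(\G\) with a smooth reduction \(\G_K\subset\G(\C)\) to \(K\), stable under conjugation. Let \(\theta\) be its Chern connection, a \(1\)-form on \(\G_K\), and put \(\Theta\bydef\frac i{2\pi}(d\theta+\frac12[\theta,\theta])\). For \(\varphi\in S^W\otimes\R\), we abbreviate \(a(\varphi(\Theta))\) to \(a(\varphi)\).

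Let \(P\supset B\) be a parabolic subgroup, with Levi factor \(M\supset T\). The associated \textsl{flag bundle} is \(\F_P\bydef\G/P\). The quotient of \(\G\) by the unipotent radical of \(P\) is an \(M\)-torsor on \(\F_P\). It is hermitian, since \(\F_P(\C)=\G_K/(K\cap M(\C))\), and its own bundle of complete flags is \(\F_B\to\F_P\). In particular, each character of \(T\) gives a hermitian line bundle on \(\F_B\). Taking \(\hat c_1\), we get a ring homomorphism
\[
S\to\CH(\F_B),\qquad f\mapsto\hat f_T.
\]

Put \(\Delta_G\bydef\prod_{\alpha\in\Phi^+}\alpha\) and \(J_Gf\bydef\sum_{w\in W}w(f/\Delta_G)\), and define \(\Phi_M^+\), \(W_M\), \(\Delta_M\), \(J_M\) likewise. In cohomology, the Gysin map of \(\F_B\to X\) is \(J_G\), by Borel and Hirzebruch~\cite[\S20]{BH}. Applying this to \(M\) as well, we get, for \(h\in S\),
\begin{equation}\label{eq:BH}
\int_{\F_P}^Xa(J_Mh)=a(J_Gh).
\end{equation}

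\subsection{Construction of arithmetic characteristic classes}
Let \(\gamma\in\mathfrak t\) be minus the sum of the positive coroots. Then \(\alpha(\gamma)=-2\) for every simple root, and \(w_0\gamma=-\gamma\) for the longest element \(w_0\in W\). Write \(\theta=\sum_k\theta_k\) with \([\gamma,\theta_k]=k\theta_k\), and for \(0\leq u\leq1\) put
\[
\theta^u\bydef\sum_ku^{|k|}\theta_k,\qquad\Theta_u\bydef\tfrac i{2\pi}\big(d\theta^u+\tfrac12[\theta^u,\theta^u]\big).
\]
Thus \(\Theta_1=\Theta\), while \(\theta_0\) is the Chern connection of the \(T\)-torsor on \(\F_B\), so that \(\omega(\hat f_T)=f(\Theta_0)\). For \(\varphi\in S^W\), let \(\varphi'\) be the derivative of \(\varphi\colon\mathfrak g\to\C\) in the direction \(\gamma\). The form
\begin{equation}\label{eq:BC}
\tilde\varphi\bydef2\int_0^1\big(\varphi'(\Theta_u)-\varphi'(\Theta_0)\big)\frac{du}u
\end{equation}
descends to \(\F_B(\C)\). It is the analog for a filtration of the form attached by Bott and Chern~\cite{BC} to an exact sequence. The next proof uses the deformation over \(\mathbb P^1\) of~\cite{GS2} and~\cite[\S4]{T1}.

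\begin{prop}\label{prop:classes}
Let \(\pi\colon\F_B\to X\) be the projection. For \(\varphi\in S^W\), there is a unique class \(\hat\varphi_G\in\CH(X)\) such that
\begin{equation}\label{eq:classes}
\hat\varphi_T=\pi^*\hat\varphi_G+a(\tilde\varphi).
\end{equation}
The map \(\varphi\mapsto\hat\varphi_G\) is a homomorphism of graded rings. For a product of general linear groups, it gives the arithmetic Chern classes of the standard bundles. For a torsor induced from a hermitian \(T\)-torsor, it is the evaluation of \(\varphi\) on the classes \(\hat c_1\) of the associated line bundles.
\end{prop}
\begin{proof}
The push-forward of \(\widehat{(\Delta_G)}_T\) has degree \(0\), so it equals \(|W|\). Hence \(\pi^*\) is injective, which gives uniqueness.

Let \(V\) be a representation of \(G\) on a free \(\Z\)-module, with a \(K\)-invariant metric, and write \(\bar V\) for the associated bundle. Over \(\F_B(\C)\), it is the smooth orthogonal sum of the eigenbundles \(V_j\) of \(\gamma\), and the sums \(V_{\geq j}\) form an algebraic filtration. Let \(\chi_V\bydef\sum_\mu\rk(V_\mu)e^\mu\), where \(V_\mu\) is the lattice of weight \(\mu\). We claim that
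\begin{equation}\label{eq:gr}
\ch(\gr\bar V)-\pi^*\ch(\bar V)=a(\tilde\chi_V).
\end{equation}

On \(\F_B\times\mathbb P^1\), consider the bundle \(\mathcal V\bydef\sum_jV_{\geq j}\otimes\O(j[0])\), which equals \(V\) away from \(z=0\). Write \(z=re^{i\psi}\) and \(u\bydef r/\sqrt{1+r^2}\), and multiply the norm on \(V_j\) by \(u^j\). This defines a smooth metric on \(\mathcal V\), whose restrictions to \(z=0\) and \(z=\infty\) are \(\gr\bar V\) and \(\bar V\). Apply~\eqref{eq:div} to the two homogeneous coordinates and subtract. The left-hand side of~\eqref{eq:gr} becomes
\[
a\Big(\int_{\mathbb P^1}\log|z|^2\operatorname{ch}(\bar{\mathcal V})\Big).
\]

The filtration is holomorphic and \(\theta\) is unitary. So \(\theta_k\) has type \((1,0)\) for \(k<0\) and type \((0,1)\) for \(k>0\). It follows that, for \(z\neq0\), the isometry \(u^\gamma\colon\bar{\mathcal V}\to\bar V\) carries the Chern connection to
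\[
\theta^u+\gamma\,(\partial-\bar\partial)\log u=\theta^u+i\rho\gamma\,d\psi,\qquad\rho\bydef\frac{d\log u}{d\log r}=\frac1{1+r^2}.
\]
In particular each \(\theta^u\) is a Chern connection, so \(\tilde\chi_V\) is a form to which \(a\) applies. Let \(\varphi\) be a homogeneous component of \(\chi_V\), and let \(\Xi\) be \(\frac i{2\pi}\) times the curvature of \(\theta^{u(r)}\) on \(\F_B(\C)\times(0,\infty)\). By the Bianchi identity and \(d\psi\wedge d\psi=0\), the corresponding component of \(\operatorname{ch}(\bar{\mathcal V})\) is
\[
\varphi(\Xi)-\tfrac1{2\pi}\,d\big(\rho\,\varphi'(\Xi)\big)\wedge d\psi.
\]
Modulo exact forms on \(\F_B(\C)\), its integral against \(\log|z|^2\) is therefore
\[
-2\int_0^\infty\log r\;\frac{\partial}{\partial r}\big(\rho\,\varphi'(\Theta_u)\big)\,dr.
\]
The substitution \(r\mapsto1/r\) shows that \(\int_0^\infty\log r\,d\rho=0\), so we may subtract \(\varphi'(\Theta_0)\) from \(\varphi'(\Theta_u)\). An integration by parts then has no boundary terms and yields~\eqref{eq:BC}. This proves~\eqref{eq:gr}.

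Let \(\delta_\mu\) be the Gram determinant of \(V_\mu\), and put \(\kappa_V\bydef-\sum_\mu\log(\delta_\mu)e^\mu\). The bundle \(\gr\bar V\) is the orthogonal sum of the constant bundles \(\bar V_\mu\) twisted by the line bundles of the characters \(\mu\). Hence
\[
\ch(\gr\bar V)=\widehat{(\chi_V)}_T+a(\kappa_V(\Theta_0)).
\]
Since \(N_G(T)(\Z)\subset K\), the series \(\kappa_V\) is \(W\)-invariant, and \(\kappa_V(\Theta_0)\) is cohomologous to \(\kappa_V(\Theta)\). So
\begin{equation}\label{eq:chi}
\widehat{(\chi_V)}_G\bydef\ch(\bar V)-a(\kappa_V)
\end{equation}
satisfies~\eqref{eq:classes} in each degree. Up to any given degree, every element of \(S^W\) is a rational combination of characters \(\chi_V\). Existence follows by linearity. Multiplicativity follows from \(\kappa_{V\otimes V'}=\kappa_V\chi_{V'}+\chi_V\kappa_{V'}\) and \(a(\kappa_V)a(\kappa_{V'})=0\). The last two assertions are read from~\eqref{eq:chi}.
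\end{proof}

Applied to the \(M\)-torsor on \(\F_P\), the proposition defines \(\hat f_M\in\CH(\F_P)\) for \(f\in S^{W_M}\). These are the classes that we push forward.

\subsection{Two useful particular cases}
For a root \(\alpha\), let \(D_\alpha\bydef D(\alpha;\alpha^\vee)\) be the operator~\eqref{eq:D} on \(S\). From the definition,
\begin{equation}\label{eq:sym}
wD_\alpha w^{-1}=D_{w\alpha},\qquad D_{-\alpha}=-D_\alpha.
\end{equation}

\begin{lemm}\label{lem:anti}
If \(h\in S\) is anti-invariant under \(W\), then \(\int_{\F_B}^X\hat h_T=\widehat{(J_Gh)}_G\).
\end{lemm}
\begin{proof}
Write \(h=\varphi\Delta_G\) with \(\varphi\in S^W\), so that \(J_Gh=|W|\varphi\). By~\eqref{eq:classes},
\[
\int_{\F_B}^X\hat h_T=|W|\,\hat\varphi_G+a\Big(\int_{\F_B}^X\tilde\varphi\wedge\Delta_G(\Theta_0)\Big).
\]
Let \(n\in K\) represent \(w_0\). Right translation by \(n\) on \(\G_K\) descends to a diffeomorphism of \(\F_B(\C)\) over \(X(\C)\). We call both maps \(\sigma\). We have \(\sigma^*\theta=\Ad(n^{-1})\theta\) and \(\Ad(n)\gamma=-\gamma\). Hence \(\sigma^*\theta_k=\Ad(n^{-1})\theta_{-k}\), and therefore \(\sigma^*\Theta_u=\Ad(n^{-1})\Theta_u\) for every \(u\). The invariance of \(\varphi\) gives \(\varphi'\circ\Ad(n^{-1})=-\varphi'\). Thus
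\[
\sigma^*\tilde\varphi=-\tilde\varphi,\qquad\sigma^*\Delta_G(\Theta_0)=(-1)^{|\Phi^+|}\Delta_G(\Theta_0).
\]
The fibers are connected and \(\Delta_G(\Theta_0)\) has a nonzero integral on them. So \(\sigma\) multiplies their orientation by \((-1)^{|\Phi^+|}\). The fiber integral of \(\tilde\varphi\wedge\Delta_G(\Theta_0)\) is then equal to its opposite, and it vanishes.
\end{proof}

\begin{lemm}\label{lem:rankone}
If \(G\) has a single positive root \(\alpha\) and \(h\in S^W\), then \(\int_{\F_B}^X\hat h_T=a(J_GD_\alpha h)\).
\end{lemm}
\begin{proof}
The ring \(S^W\) is generated by \(q\bydef\alpha^2\) and by the characters of \(G\). The classes of these characters come from \(X\), and multiplication by them commutes with \(D_\alpha\) and \(J_G\). So we may take \(h=\alpha^{2k}\).

Here \(\gamma=-\alpha^\vee\) and \(\theta=\theta_{-2}+\theta_0+\theta_2\). Define a \(2\)-form \(\eta\) by \(\frac i{2\pi}[\theta_2,\theta_{-2}]=-\eta\,\alpha^\vee\). It is a product of two \(1\)-forms, so \(\eta^2=0\). Split \(\Theta=\Theta^{\mathfrak t}+\Theta^\perp\) along \(\mathfrak t\) and the root spaces, and put \(x\bydef\alpha(\Theta^{\mathfrak t})\). Then
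\[
\Theta_u=\Theta^{\mathfrak t}+(1-u^4)\,\eta\,\alpha^\vee+u^2\Theta^\perp.
\]
In particular \(\alpha(\Theta_0)=x+2\eta\). This form has degree \(2\) on the fibers, and \(x\) is killed by vertical vectors. So \(\eta\) restricts on each fiber to the invariant volume form of mass \(1\). Moreover \(q'(\Theta_u)=-4x-8(1-u^4)\eta\), whence \(\tilde q=4\eta\). Factoring \(\hat q_T^k-\pi^*\hat q_G^k\), we obtain
\[
\hat q_T^k=\pi^*\hat q_G^k+a\Big(4\sum_{0\leq j<k}\eta\,x^{2j}q(\Theta)^{k-1-j}\Big).
\]
The mean of the \(2j\)th power of a coordinate on the unit sphere of \(\R^3\) is \(1/(2j+1)\). Hence the fiber integral of \(\eta\,x^{2j}\) is \(q(\Theta)^j/(2j+1)\), and
\[
\int_{\F_B}^X\hat q_T^k=a\Big(4q^{k-1}\sum_{0\leq j<k}\frac1{2j+1}\Big).
\]
On the other hand,
\[
D_\alpha\alpha^{2k}=\alpha^{2k-1}\int_0^1\big(1-(1-2s)^{2k}\big)\frac{ds}s=2\alpha^{2k-1}\sum_{0\leq j<k}\frac1{2j+1},
\]
and \(J_G\alpha^{2k-1}=2q^{k-1}\).
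\end{proof}

\subsection{Universal push-forward formula for generalized flag bundles}
Let \(\Psi\bydef\Phi^+\setminus\Phi_M^+\) be the set of weights of the relative tangent bundle of \(\F_P\).

\begin{theo}\label{thm:G}
Let \(f\in S^{W_M}\), and let \(h\in S\) be any polynomial with \(J_Mh=f\), for example \(h=f\Delta_M/|W_M|\). Then, in \(\CH(X)_\QQ\),
\[
\int_{\F_P}^X\hat f_M=\widehat{(J_Gh)}_G+a\Big(J_G\sum_{\alpha\in\Psi}D_\alpha h\Big).
\]
\end{theo}
\begin{proof}
Recall that \(J_G\) kills every polynomial fixed by a reflection. If \(s_\alpha h=-h\), then \(D_\alpha h\) is fixed by \(s_\alpha\), by~\eqref{eq:sym}. Hence
\begin{equation}\label{eq:vanish}
s_\alpha h=-h\quad\Longrightarrow\quad J_GD_\alpha h=0.
\end{equation}

\smallskip\noindent\textit{Complete flags.}
Let \(P=B\), so that \(f=h\). For anti-invariant \(h\), the theorem follows from Lemma~\ref{lem:anti} and~\eqref{eq:vanish}.

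Suppose next that \(s_\alpha h=h\) for a simple root \(\alpha\). Factor \(\F_B\to X\) through the flag bundle of the minimal parabolic subgroup attached to \(\alpha\). Lemma~\ref{lem:rankone} for its Levi factor, followed by~\eqref{eq:BH}, gives \(\int\hat h_T=a(J_GD_\alpha h)\). The reflection \(s_\alpha\) permutes \(\Phi^+\setminus\{\alpha\}\), so it fixes the sum of the \(D_\beta h\) over this set. Thus \(J_G\) kills that sum as well as \(h\), and the theorem holds for \(h\).

These two kinds of polynomials span \(S\). Indeed, modulo the span of the second kind, we have \(s_\alpha h=-h\) for every \(h\) and every simple \(\alpha\). Hence \(wh=\det(w)h\) for all \(w\) modulo this span, and \(h\) is congruent to its anti-invariant part.

\smallskip\noindent\textit{From complete flags to partial flags.}
The operator \(\sum_{\alpha\in\Psi}D_\alpha\) commutes with \(W_M\). So the right-hand side depends only on the \(W_M\)-anti-invariant part of \(h\), which is \(f\Delta_M/|W_M|\). We take \(h\) equal to this part. Lemma~\ref{lem:anti} for \(M\) gives \(\int_{\F_B}^{\F_P}\hat h_T=\hat f_M\). The left-hand side is therefore \(\int_{\F_B}^X\hat h_T\), which we have just computed. The roots of \(M\) do not contribute, by~\eqref{eq:vanish}.
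\end{proof}

\begin{rema}
Classes from nested Levi subgroups can be mixed. Let \(P_1\subset\dots\subset P_{k+1}=G\) have Levi factors \(M_i\), let \(f_i\in S^{W_{M_i}}\) for \(i\leq k\), and let \(J_{M_1}h=f_1\). Apply the theorem to each map \(\F_{P_i}\to\F_{P_{i+1}}\) in turn. The push-forward of \(\prod_i\widehat{(f_i)}_{M_i}\) from \(\F_{P_1}\) is found to be the class of \(J_G(hf_2\dotsm f_k)\) plus
\[
a\Big(J_G\sum_{i=1}^kf_{i+1}\dotsm f_k\sum_{\alpha\in\Phi^+_{M_{i+1}}\setminus\Phi^+_{M_i}}D_\alpha(hf_2\dotsm f_i)\Big).
\]
In type \(A\), this covers all polynomials in the arithmetic Chern classes of the universal subbundles and of their successive quotients. We have no general closed formula for products involving two overlapping subquotients, such as \(U_2\) and \(E/U_1\).
\end{rema}

\subsection{Removing superfluous variables}
The formulas of~\cite{DP} use no variable for the last block of the Levi subgroup. The next lemma lets us do the same.

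\begin{lemm}\label{lem:remove}
Let \(M'\supset T\) be a Levi subgroup and \(\alpha\) a root of \(G\) that is not a root of \(M'\). Let \(f\in S\) be a polynomial in the characters of \(M'\), and let \(g'\in S\) have degree at most \(|\Phi_{M'}^+|\). Then
\[
J_GD_\alpha(fg')=J_G(g'D_\alpha f).
\]
\end{lemm}
\begin{proof}
We extend \(D_\alpha\) and \(J_G\) to power series, degree by degree. For a real linear form \(\mu\) and a real number \(x\), put
\[
e(\mu,x)\bydef J_G\Big(e^\mu\,\frac{1-e^{-x\alpha}}\alpha\Big).
\]
Since \(J_Gs_\alpha=-J_G\), we have \(e(\mu,x)=e(\mu,\mu(\alpha^\vee)-x)\).

Let \(\lambda\) be a character of \(M'\) with \(\lambda(\alpha^\vee)\neq0\), let \(\nu\) be any character of \(T\), and take \(\mu=\lambda+\varepsilon\nu\) with \(\varepsilon\) small. By~\eqref{eq:D} and this symmetry,
\[
J_G\big(D_\alpha e^\mu-e^{\varepsilon\nu}D_\alpha e^\lambda\big)
=\int_{\lambda(\alpha^\vee)}^{\mu(\alpha^\vee)}e(\mu,x)\frac{dx}x
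=\varepsilon\int_0^{\nu(\alpha^\vee)}\frac{e(\mu,\varepsilon x)\,dx}{\mu(\alpha^\vee)-\varepsilon x}.
\]
On the right, the coefficient of \(\varepsilon^j\) has the form \(J_G(e^\lambda R)\), where \(R\) is a polynomial of degree less than \(j\). If \(j\leq|\Phi^+_{M'}|\), then \(J_{M'}(e^\lambda R)=e^\lambda J_{M'}R=0\). As \(J_G\) factors through \(J_{M'}\), this coefficient vanishes. This proves the lemma for \(f=\lambda^i\) and \(g'=\nu^j\).

The coroot \(\alpha^\vee\) is not in the span of the coroots of \(M'\). So the admissible \(\lambda\) are Zariski dense among the characters of \(M'\), and the general case follows by linearity.
\end{proof}

\section{Arithmetic push-forward formulas for ordinary flag bundles}\label{se:A}
We return to integral coefficients, and start with type \(A\).

\subsection{Definition of the classes and of the operator}\label{sse:defA}
Let \(\bar E\) be a hermitian bundle of rank \(n\) on \(X\), and let \(0=d_0<d_1<\dots<d_m=d<n\). The bundle \(\F(d_1,\dots,d_m)(E)\) carries a universal flag \(U_{d_1}\subset\dots\subset U_{d_m}\subset E\). All subquotients receive the induced metrics.

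We number the variables \(t_1,\dots,t_d\) as in~\cite{DP}. The \(k\)th \textsl{block} consists of the \(t_j\) with \(d-d_k<j\leq d-d_{k-1}\). We write \(i\prec j\) if \(i<j\) and \(t_i,t_j\) lie in different blocks. From now on, \(f\in\Z[t_1,\dots,t_d]\) is symmetric in each block. The class \(f(\hat\xi)\) is obtained by substituting \((-1)^i\hat c_i(\bar U_{d_k}/\bar U_{d_{k-1}})\) for the \(i\)th elementary symmetric function of the \(k\)th block. Put
\[
g\bydef\prod_{k=1}^m\ \prod_{i=1}^{d_k-d_{k-1}}t_{d-d_k+i}^{\,i-1}.
\]
Let \(\Tr\) be the operation that replaces each power \(z^k\), for \(k\geq0\), by \(p_k-\sum_{j=1}^dt_j^k\). With \(\partial_i\bydef\partial/\partial t_i\), set
\[
\D^A\bydef\sum_{i\prec j}D(t_j-t_i;\partial_j-\partial_i)+\sum_{i=1}^d\Tr D(t_i-z;\partial_i).
\]

\subsection{Step-by-step push-forward}
We first show that the formula of~\cite{DP} holds up to a universal error. This relies on a pointwise computation of the kind used in~\cite{Mo,DF,Fa}.

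\begin{lemm}\label{lem:univ}
Suppose that the Chern connection of \(\bar E\) reduces to a closed subgroup \(\K\subset U(n)\). Let \(Z\) be a \(\K\)-stable compact complex submanifold of a flag manifold of \(\C^n\). On the associated bundle with fiber \(Z\), consider a product of Chern forms of universal subquotients, of Bott--Chern forms of exact sequences between them, and possibly of a \(\K\)-invariant integrable function on \(Z\). Its fiber integral is the value on the curvature of \(\bar E\) of a \(\K\)-invariant polynomial that does not depend on \(X\) or \(\bar E\).
\end{lemm}
\begin{proof}
For induced metrics, a Bott--Chern form is represented by a universal polynomial in the curvature matrices of the three bundles, taken in an adapted orthonormal frame~\cite[\S3]{T1}. We use this representative. Near a point \(x\in X(\C)\), choose a \(\K\)-frame of \(E\) whose connection form vanishes at \(x\). A universal subquotient is then the image of an orthogonal projector \(\Pi\) that depends only on the point of \(Z\). Along the fiber over \(x\), its normalized curvature is
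\[
\tfrac i{2\pi}\Pi\,d\Pi\wedge d\Pi\,\Pi+\Pi\,\Theta(x)\,\Pi.
\]
So the integrand is a fixed \(\K\)-equivariant polynomial in \(\Theta(x)\), with values in forms on \(Z\). It remains to integrate over \(Z\).
\end{proof}

For two classes attached to every \((X,\bar E)\), we write \(x\equiv y\) if \(x-y=a(R)\) in \(\CH(X)\), where \(R\) is a real polynomial in the Chern forms of \(\bar E\) that does not depend on \((X,\bar E)\).

\begin{lemm}\label{lem:approx}
One has
\[
\int_{\F(d_1,\dots,d_m)(E)}^Xf(\hat\xi)\equiv[t_1^{n-1}\dotsm t_d^{n-1}]\bigg(fg\prod_{i<j}(t_i-t_j)\prod_i\hat s_{1/t_i}(\bar E)\bigg).
\]
\end{lemm}
\begin{proof}
We follow the induction of~\cite{DP} and keep track of the errors. Let \(\bar V\) have rank \(r\), and let \(V'\bydef V/\O(-1)\) on \(\P(V)\). By~\eqref{eq:Whitney}, the classes \(\hat c(\bar V')\) and \(\hat c(\bar V)/(1-\hat\xi)\) differ by \(a(\eta)\), where \(\eta\) is a Bott--Chern form multiplied by Chern forms. By Lemma~\ref{lem:univ}, we may replace one by the other, up to \(\equiv\), in the push-forward of any polynomial in the arithmetic Chern classes of \(\O(1)\), \(V\) and \(V'\).

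Since \(\hat c_r(\bar V')=0\), the classes \(\sigma_j\bydef\int\hat\xi^{j+r-1}\) satisfy \(\sum_i\hat c_i(\bar V)\sigma_{j-i}\equiv0\) for \(j\geq1\). Also \(\sigma_0=1\), and \(\sigma_j=0\) for \(j<0\). So \(\sigma_j\equiv\hat s_j(\bar V)\). For every integral polynomial \(R\), we thus have
\begin{equation}\label{eq:step}
\int_{\P(V)}^XR\big(\hat\xi,\hat s(\bar V')\big)\equiv[t^{r-1}]\Big(R\big(t,(1-t)\hat s(\bar V)\big)\,\hat s_{1/t}(\bar V)\Big).
\end{equation}
Here \(t\) has degree \(1\), and a total class stands for the list of its homogeneous components.

For full flags, apply~\eqref{eq:step} to \(V=E/U_{d-j}\), with the variable \(t_j\), for \(j=1,\dots,d\). The error at step \(j\) is the image under \(a\) of a universal polynomial in the Chern forms of \(E/U_{d-j}\) and of the line bundles \(U_i/U_{i-1}\) with \(i\leq d-j\). By Lemma~\ref{lem:univ}, it keeps this shape at the later steps. In the main term, step \(j\) multiplies each \(\hat s_{1/t_i}\) with \(i<j\) by \(1-t_j/t_i\), and it extracts the coefficient of \(t_j^{n-d+j-1}\). Clearing denominators gives the lemma for \(\F(1,\dots,d)(E)\).

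For partial flags we use Damon's device~\cite{Dam}, as in~\cite{DP}. The push-forward of \(g(\hat\xi)\) from \(\F(1,\dots,d)(E)\) to \(\F(d_1,\dots,d_m)(E)\) has degree \(0\), and it equals \(1\). So we may pull \(f(\hat\xi)\) back to the full flag bundle and multiply it by \(g(\hat\xi)\). By~\eqref{eq:Whitney} and Lemma~\ref{lem:univ}, the resulting class has the same push-forward as \((fg)(\hat\xi)\), up to \(\equiv\).
\end{proof}

\subsection{Universal push-forward formula for ordinary flag bundles}
\begin{theo}\label{thm:A}
In \(\CH(X)\), one has
\begin{multline*}
\int_{\F(d_1,\dots,d_m)(E)}^Xf(\hat\xi)=\\
[t_1^{n-1}\dotsm t_d^{n-1}]\bigg(\big(fg+a(\D^A(fg))\big)\prod_{1\leq i<j\leq d}(t_i-t_j)\prod_{1\leq i\leq d}\hat s_{1/t_i}(\bar E)\bigg).
\end{multline*}
\end{theo}
Applying \(\zeta\) and dividing by the monomial \(g\), one recovers~\cite[Theorem~1.1]{DP}. Applying \(\omega\), one recovers its pointwise version for these classes. The projection formula extends the theorem to polynomials with coefficients in \(\CH(X)\). Every arithmetic class on the flag bundle is such a polynomial plus a class \(a(\eta)\), so the whole Gysin map is determined.

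\begin{proof}
\textit{Rational coefficients.}
Take \(G=GL_n\), and let \(y_i\) be the character that corresponds to \((U_i/U_{i-1})^\vee\) on the complete flag bundle. The positive roots are the \(y_i-y_j\) with \(i<j\), and \(t_i=y_{d+1-i}\). Let \(M\) and \(M'\) be the Levi subgroups for \(\F(d_1,\dots,d_m)(E)\) and \(\F(1,\dots,d)(E)\). By Proposition~\ref{prop:classes}, we have \(f(\hat\xi)=\hat f_M\).

Put \(g'\bydef\Delta_{M'}/|W_{M'}|\). Then \(J_M(gg')=1\), so Theorem~\ref{thm:G} applies with \(h=fgg'\). By Lemma~\ref{lem:remove}, its correction term is the image under \(a\) of
\[
J_G\Big(g'\sum_{\alpha\in\Psi}D_\alpha(fg)\Big).
\]
The set \(\Psi\) consists of the roots \(t_j-t_i\) with \(i\prec j\) and of the roots \(t_i-z\) with \(z\in\{y_{d+1},\dots,y_n\}\). On polynomials in \(t\), their coroots act as \(\partial_j-\partial_i\) and \(\partial_i\), and the sum over \(z\) is the operation \(\Tr\). Hence \(\sum_{\alpha\in\Psi}D_\alpha(fg)=\D^A(fg)\).

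For \(R\in S^W[t_1,\dots,t_d]\), the polynomial \(J_G(g'R)\) expresses the classical push-forward of \(R\) from \(\F(1,\dots,d)(E)\). So~\cite[Theorem~1.1]{DP}, for all \(E\), is the polynomial identity
\begin{equation}\label{eq:DP}
J_G(g'R)=[t_1^{n-1}\dotsm t_d^{n-1}]\bigg(R\prod_{i<j}(t_i-t_j)\prod_is_{1/t_i}(E)\bigg),
\end{equation}
where the \(t_i\) are free variables on the right. Take \(R=fg\) and \(R=\D^A(fg)\). Since \(\varphi\mapsto\hat\varphi_G\) is a ring homomorphism, we obtain the theorem in \(\CH(X)_\QQ\).

\smallskip\noindent\textit{From rational to integral coefficients.}
By Lemma~\ref{lem:approx}, the two sides differ in \(\CH(X)\) by \(a(R_0)\), for a universal real polynomial \(R_0\) in the Chern forms. Take for \(\bar E\) the orthogonal sum of the \(n\) hyperplane bundles on the test variety \((\mathbb P^N_\Z)^n\), with \(N\) large. We have just shown that \(a(R_0)\) vanishes rationally. Hence \(R_0=0\), by Sect.~\ref{sse:CH}.
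\end{proof}

\section{Arithmetic push-forward formulas for symplectic flag bundles}\label{se:C}
\subsection{Definition of the classes and of the operator}\label{sse:defC}
Let \(\bar E\) have rank \(2n\), and let \(\beta\colon E\otimes E\to L\) be a symplectic form with values in a hermitian line bundle \(\bar L\). We take \textsl{compatible} metrics, meaning that \(\beta\) induces an isometry \(E\simeq E^\vee\otimes L\) over \(X(\C)\). Such metrics always exist, as they are the reductions of the structure group to a maximal compact subgroup. Put \(\hat\ell\bydef\hat c_1(\bar L)\) and \(\ell\bydef\omega(\hat\ell)\).

For \(d=d_m\leq n\), let \(\F^\beta(d_1,\dots,d_m)(E)\) be the bundle of isotropic flags. Define \(f(\hat\xi)\) and \(g\) as in Sect.~\ref{sse:defA}. The operation \(\Tr\) is now given by
\begin{equation}\label{eq:Tr}
\Tr z^k\bydef p_k-\sum_{j=1}^d\big(t_j^k+(-t_j-\ell)^k\big).
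\end{equation}
For \(c=0,1,2\), set
\begin{multline*}
\D_c\bydef\sum_{i\prec j}D(t_j-t_i;\partial_j-\partial_i)+\sum_{i<j}D(t_i+t_j+\ell;\partial_i+\partial_j)\\
+\sum_i\Tr D(t_i-z;\partial_i)+c\sum_iD(2t_i+\ell;\partial_i).
\end{multline*}

\subsection{Universal push-forward formula for the symplectic case}
\begin{theo}\label{thm:C}
In \(\CH(X)\), one has
\begin{multline*}
\int_{\F^\beta(d_1,\dots,d_m)(E)}^Xf(\hat\xi)=\\
[t_1^{2n-1}\dotsm t_d^{2n-1}]\bigg(\big(fg+a(\D_1(fg))\big)\prod_{i<j}(t_i-t_j)(t_i+t_j+\hat\ell)\prod_i\hat s_{1/t_i}(\bar E)\bigg).
\end{multline*}
\end{theo}
\begin{proof}
The form \(\beta\) is a holomorphic isometry, so it is parallel. The Chern connection thus reduces to the group \(\K\) of unitary similitudes of \(\beta\). The invariant polynomials of \(\K\) are the polynomials in the Chern classes of \(E\) and \(L\). We accordingly allow \(\ell\) in the definition of \(\equiv\).

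The full flag bundle is a chain of projective bundles \(\P(V)\), with \(V=U_i^\perp/U_i\). On \(\P(V)\), put \(V'\bydef\O(-1)^\perp/\O(-1)\). Its metric is again compatible, and \(V/\O(-1)^\perp\) is isometric to \(\O(1)\otimes L\). Using~\eqref{eq:Whitney} twice, we get~\eqref{eq:step} with \((1-t)(1+t+\hat\ell)\) in place of \(1-t\). Step \(j\) of the proof of Lemma~\ref{lem:approx} now multiplies \(\hat s_{1/t_i}\), for \(i<j\), by \((t_i-t_j)(t_i+t_j+\hat\ell)/t_i^2\), and it extracts the coefficient of \(t_j^{2(n-d+j)-1}\). The passage to partial flags is unchanged. So the two sides of the theorem are equivalent under \(\equiv\).

As in type \(A\), it now suffices to prove the equality in \(\CH_\QQ\) for
\begin{equation}\label{eq:split}
\bar E=\bigoplus_{i=1}^n\big(\bar Y_i^\vee\oplus(\bar Y_i\otimes\bar L)\big),
\end{equation}
where \(\bar Y_1,\dots,\bar Y_n,\bar L\) are the hyperplane bundles of a test variety. This bundle comes from a hermitian \(T\)-torsor for \(G=GSp_{2n}\). The weights of \(E^\vee\) are the \(y_i\) and the \(-y_i-\ell\), and \(\ell\) vanishes on all coroots. The roots in \(\Psi\), and the action of their coroots on polynomials in \(t\), are as follows:
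\[
\begin{array}{c|cccc}
\alpha&t_j-t_i\ (i\prec j)&t_i+t_j+\ell\ (i<j)&t_i-z&2t_i+\ell\\\hline
\alpha^\vee&\partial_j-\partial_i&\partial_i+\partial_j&\partial_i&\partial_i
\end{array}
\]
Here \(z\) runs over the \(y_k\) and \(-y_k-\ell\) with \(k>d\), whose power sums are~\eqref{eq:Tr}. Hence \(\sum_{\alpha\in\Psi}D_\alpha(fg)=\D_1(fg)\). We conclude as before from Theorem~\ref{thm:G} and Lemma~\ref{lem:remove}, with \(h=fgg'\), using~\cite[Theorem~2.1]{DP} in place of~\eqref{eq:DP}.
\end{proof}

\section{Arithmetic push-forward formulas for orthogonal flag bundles}\label{se:BD}
\subsection{Definition of the classes and of the operator}
Let \(\bar E\) have rank \(r=2n\) or \(2n+1\), and let \(Q\colon E\to L\) be a quadratic form whose quadric \(\Q(E)\subset\P(E)\) is a divisor smooth over \(X\). We do not assume that \(2\) is invertible. The metrics are taken compatible with the polar form \(Q(v+w)-Q(v)-Q(w)\).

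For \(d=d_m\leq n\), let \(\F^Q(d_1,\dots,d_m)(E)\) be the bundle of flags on which \(Q\) vanishes. When \(r=2d\), we keep both families of maximal isotropic subspaces, as in~\cite{DP}. The notation is that of Sect.~\ref{sse:defC}, with the following conventions:
\begin{itemize}
\item if \(r\) is even, then \(c\bydef0\) and \(\hat\ell_0\bydef\hat\ell\);
\item if \(r\) is odd, then \(c\bydef2\) and \(\hat\ell_0\bydef\hat\ell-a(\log4)\), and \((-\ell/2)^k\) is subtracted from the right-hand side of~\eqref{eq:Tr}.
\end{itemize}
The class \(a(\log4)\) is zero when \(2\) is invertible on \(X\).

\subsection{Universal push-forward formula for the orthogonal case}
\begin{theo}\label{thm:BD}
In \(\CH(X)\), one has
\begin{multline*}
\int_{\F^Q(d_1,\dots,d_m)(E)}^Xf(\hat\xi)=[t_1^{r-1}\dotsm t_d^{r-1}]\bigg(\big(fg+a(\D_c(fg))\big)\\
\times\prod_i(2t_i+\hat\ell_0)\prod_{i<j}(t_i-t_j)(t_i+t_j+\hat\ell)\prod_i\hat s_{1/t_i}(\bar E)\bigg).
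\end{multline*}
\end{theo}
\begin{proof}
Let \(\K\) be the full group of unitary similitudes of \(Q\). Its invariant polynomials are again the polynomials in the Chern classes of \(E\) and \(L\).

The full flag bundle is a chain of quadric bundles \(\Q(V)\), with \(V=U_i^\perp/U_i\). Each of them is cut out in \(\P(V)\) by the section \(Q\) of \(\O(2)\otimes L\). The function \(\log\|Q\|^2\) is integrable on the fibers and invariant under unitary similitudes. So~\eqref{eq:div}, Lemma~\ref{lem:univ} and~\eqref{eq:step} give
\[
\int_{\Q(V)}^X\hat\xi^{\,b}\equiv[t^{\rk V-1}]\big(t^b(2t+\hat\ell)\,\hat s_{1/t}(\bar V)\big).
\]
Use this at each step of the induction for type \(C\). Since \(\hat\ell_0\equiv\hat\ell\), the two sides of the theorem are equivalent under \(\equiv\). It remains to compare them rationally for split bundles on test varieties.

For \(r=2n\), take the bundle~\eqref{eq:split} with its hyperbolic form, and let \(G\) be the neutral component of the similitude group. The roots in \(\Psi\) are those of type \(C\), except for the \(2t_i+\ell\). They give the operator \(\D_0\). We conclude as before, using~\cite[Theorem~3.1]{DP}. If \(d=n\), we apply Theorem~\ref{thm:G} to each of the two components and add the results, since the cited formula computes the sum of the two classical push-forwards.

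For \(r=2n+1\), take \(G=SO_{2n+1}\times\mathbb G_m\) and \(\bar L=\bar Y_0^{\otimes2}\), with \(\bar Y_0\) a hyperplane bundle. Add to~\eqref{eq:split} a summand \(Y_0\) on which \(Q\) is the squaring map. The roots \(2t_i+\ell\) are replaced by \(t_i+\ell/2\), with coroots \(2\partial_i\), and
\[
D(t_i+\ell/2;2\partial_i)=2D(2t_i+\ell;\partial_i).
\]
The new weight \(-\ell/2\) of \(E^\vee\) is not among the \(z\). We thus obtain \(\D_2\) with the modified operation \(\Tr\).

For the main term, compatibility requires the squared norm on the new summand to be twice that of \(\bar Y_0\). Its first arithmetic Chern class is then \(\hat\ell/2-a(\log2)=\hat\ell_0/2\). Hence \((2t+\hat\ell_0)\hat s_{1/t}(\bar E)\) is \(2t\) times the Segre polynomial of~\eqref{eq:split}. By Proposition~\ref{prop:classes}, this is the image of \((2t+\ell)s_{1/t}(E)\) under \(\varphi\mapsto\hat\varphi_G\). So~\cite[Theorem~3.1]{DP} again gives the stated formula.
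\end{proof}

\section{Applications: determinantal formulas and Chern numbers}\label{se:appl}
\subsection{Formulas using Schur functions}
For \(\nu\in\Z^n\), put \(\hat s_\nu(\bar E)\bydef\det(\hat s_{\nu_i+j-i}(\bar E))_{1\leq i,j\leq n}\), and let \(s_\nu(\bar E)\) be the corresponding form. Let \(e_1,\dots,e_n\) be the standard basis of \(\Z^n\). The next statement lifts the formula of J\'ozefiak, Lascoux and Pragacz~\cite{JLP}. For the trivial bundle on \(\operatorname{Spec}\Z\), compare~\cite{T2}.

\begin{prop}\label{prop:JLP}
Let \(\bar E\) have rank \(n\), and let \(\lambda\) be a partition with at most \(d<n\) parts. Put \(b_i\bydef\lambda_i+d-i\) and \(\nu\bydef\sum_{i\leq d}(\lambda_i-n+d)e_i\). Then, in \(\CH(X)\),
\[
\int_{\F(d)(E)}^Xs_\lambda(\hat\xi)=\hat s_\nu(\bar E)+a\bigg(\sum_{1\leq i\leq d<j\leq n}\ \sum_{0\leq k<b_i}(H_{b_i}-H_k)\,s_{\nu-(k+1)e_i+ke_j}(\bar E)\bigg).
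\]
\end{prop}
\begin{proof}
By the proof of Theorem~\ref{thm:A}, we only have to compute the two polynomials of Theorem~\ref{thm:G}, and we may do so with any admissible \(h\). Take
\[
h=y_1^{b_1}\dotsm y_d^{b_d}\,g',\qquad g'=\prod_{j>d}y_j^{n-j}.
\]
The Jacobi--Trudi identity gives \(J_G\prod_iy_i^{\mu_i+n-i}=s_\mu\) whenever the exponents are non-negative. In particular \(J_Gh=s_\nu\), and likewise \(J_Mh=s_\lambda(y_1,\dots,y_d)\). For \(\alpha=y_i-y_j\) with \(i\leq d<j\), Lemma~\ref{lem:remove} lets \(D_\alpha\) act on \(y_i^{b_i}\) alone. Formula~\eqref{eq:Dmon} then gives the result.
\end{proof}

\subsection{Arithmetic Chern numbers}
Take the trivial torsor on \(\operatorname{Spec}\Z\). The arithmetic degree is normalized by \(\widehat{\deg}\,a(2)=1\).

\begin{prop}\label{prop:numbers}
For every split reductive group \(G\), every parabolic subgroup \(P\) and every \(f\in S^{W_M}\) homogeneous of degree \(|\Psi|+1\), one has, on \(G/P\),
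\[
\widehat{\deg}\,\hat f_M=\frac1{2|W_M|}\sum_{\alpha\in\Psi}J_GD_\alpha(f\Delta_M).
\]
In particular, this number is rational.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:classes}, the classes \(\hat\varphi_G\) of the trivial torsor vanish in positive degree. Only the correction term of Theorem~\ref{thm:G} remains.
\end{proof}

When \(f\) is a power of a character \(\lambda\) of \(P\), Lemma~\ref{lem:remove} moves \(\Delta_M\) outside \(D_\alpha\). With \(m_\alpha\bydef\lambda(\alpha^\vee)\), the number becomes
\[
(|\Psi|+1)!\int_{(G/P)(\C)}e^\lambda\sum_{\alpha\in\Psi}m_\alpha\operatorname{Ht}(m_\alpha\alpha),\qquad\operatorname{Ht}(x)\bydef\sum_{k\geq0}\frac{(-x)^k}{2(k+1)(k+1)!}.
\]
This recovers the height formula of Kaiser and K\"ohler~\cite{KK} without the Jantzen sum formula.

As a check, consider the Grassmannian of planes in \(\Z^4\). There \(s_1^5=s_{(5)}+4s_{(4,1)}+5s_{(3,2)}\). Proposition~\ref{prop:JLP} sends these three Schur classes to \(a(-\frac13)\), \(a(-\frac12)\) and \(a(\frac{10}3)\), so the height is \(43/6\). The same variety is the quadric of the hyperbolic form of rank \(6\). For it \(\D_0t^5=2(H_2+H_4)t^4\), and Theorem~\ref{thm:BD} gives \(43/6\) again.

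\subsection{Formulas for Bott--Chern forms}
The forms~\eqref{eq:BC} make sense for a holomorphic \(G(\C)\)-bundle with a smooth reduction to \(K\) over any complex manifold. They satisfy a secondary version of the pointwise formulas of~\cite{DF}.

\begin{prop}
For \(\varphi\in S^W\) and \(f\in S\), one has the equality of differential forms
\[
\int_{\F_B}^X\tilde\varphi\wedge f(\Theta_0)=\Big(J_G\sum_{\alpha\in\Phi^+}\big(D_\alpha(\varphi f)-\varphi D_\alpha f\big)\Big)(\Theta).
\]
\end{prop}
\begin{proof}
Each \(\Theta_u\) is a fixed polynomial in the components of \(\theta\) and \(\Theta\). Trivialize \(\G_K\) near \(x\) so that the local connection form vanishes at \(x\). At a point \(k\) of the fiber, \(\theta\) is then the Maurer--Cartan form of \(K\), and \(\Theta=\Ad(k^{-1})\Theta(x)\). As in Lemma~\ref{lem:univ}, the left-hand side is \(R(\Theta)\), for an invariant polynomial \(R\) that depends only on \(\varphi\) and \(f\).

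Over an arithmetic variety, multiply~\eqref{eq:classes} by \(\hat f_T\) and push forward. Theorem~\ref{thm:G}, applied to \(\varphi f\) and to \(f\), shows that \(R\) and the polynomial on the right have the same image under \(a\). Torsors induced from \(T\) on test varieties then show that the two polynomials are equal.
\end{proof}

\end{document}
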